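\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Closed geodesics and the diameter]{Morse--Smale flows, and closed geodesics on Finsler manifolds of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed simply connected manifold of dimension other than $4$ or $5$. We prove that $M$ has Finsler metrics of diameter $1$ whose shortest closed geodesic is arbitrarily long. So, in these dimensions, the diameter bounds the length of the shortest closed Finsler geodesic if and only if the fundamental group is non-trivial. The bound also fails on every compact simply connected homogeneous space. In particular it fails on $S^2$, where Croke proved it for Riemannian metrics. The metrics are non-reversible Randers metrics. The proof uses Morse--Smale flows and a decomposition of $M$ into balls with connected faces.
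\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth, closed, connected manifold of dimension $n\geq 2$. A Finsler metric $F$ on $M$ is not assumed to be reversible, so its distance function need not be symmetric. We write $\diam(F)$ for the largest distance from one point to another, and $\ell(F)$ for the length of a shortest closed geodesic. Geodesics are always non-constant. A {\em Randers metric} is the sum of a Riemannian norm and a $1$-form of norm less than $1$.

Our main result is the following.

\begin{theorem}
Suppose $M$ is simply connected and $n\neq 4,5$. For every $L$ there is a Randers metric $F$ on $M$ with
$$
\diam(F)=1,\qquad \ell(F)>L .
$$
In addition, there is a point of $M$ at which every geodesic loop is longer than $L$.
\end{theorem}

This determines which manifolds satisfy a diameter bound.

\begin{theorem}
Suppose $n\neq4,5$. There is a constant $C$ such that $\ell(F)\leq C\diam(F)$ for every Finsler metric $F$ on $M$ if and only if $M$ is not simply connected. In that case one can take $C=2$.
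\end{theorem}

The topology of the free loop space forces closed geodesics to exist. There is always one, by the theorem of Lyusternik and Fet. If $M$ is simply connected and the Betti numbers of its free loop space are unbounded, there are infinitely many [GM69]. Jones and McCleary [JM14] verified this condition for the $\mathbb F_p$-elliptic manifolds whose mod $p$ cohomology needs at least two generators. All of this holds for Finsler metrics [Me77], [Mt80]. For Riemannian metrics, the recent preprints [O26] and [CDZ26] give infinitely many closed geodesics on the simply connected compact symmetric spaces of rank one.

None of these results says how long the first closed geodesic is. Gromov [Gr83] asked for a bound in terms of the volume, and the companion question asks for one in terms of the diameter; see [NR04]. The diameter question is easy when $\pi_1(M)\neq1$. Among simply connected manifolds it has been answered for Riemannian metrics only on $S^2$. The following theorem is due to Croke [Cr88], with the constant of [NR02] and [Sa04].

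\begin{theorem}
Every Riemannian metric $g$ on $S^2$ satisfies $\ell(g)\leq 4\diam(g)$.
\end{theorem}

In higher dimensions there are diameter bounds for stationary $1$-cycles [NR04], and Rotman [R08] proved one for geodesic loops.

\begin{theorem}
At every point of a closed Riemannian $n$-manifold $(M,g)$ there is a geodesic loop of length at most $2n\diam(g)$.
\end{theorem}

In the negative direction, the diameter does not bound the lengths of the curves in a sweepout [FK93], [Li13]. Those examples are surfaces, and the spheres among them have short closed geodesics by Theorem 1.3.

Theorem 1.1 shows that both Theorem 1.3 and Theorem 1.4 fail for Finsler metrics, whatever the constant. It does not settle the Riemannian diameter question, because our metrics are very far from reversible. It does show that a proof of the Riemannian bound has to use reversibility, which the existence theorems of Lyusternik--Fet and Gromoll--Meyer do not. In dimensions $4$ and $5$ we obtain only the partial results of Proposition 3.4 and \S5.

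The topological input is a decomposition of $M$ into balls. Given smooth functions $x_1,\dots,x_m$ on $M$, put
$$
N_r=\{x_1\geq0,\dots,x_r\geq0\},\qquad B_r=N_{r-1}\cap\{x_r\leq0\}\qquad(1\leq r\leq m),
$$
with $N_0=M$ and $B_{m+1}=N_m$. The {\em faces} of $N_r$ are the sets
$$
\Phi_I=N_r\cap\{x_i=0\text{ for }i\in I\},\qquad I\subseteq[r]=\{1,\dots,r\}.
$$
We require $0$ to be a regular value of $x_r$ on every face of $N_{r-1}$, so the $N_r$ and $B_r$ are manifolds with corners. We call this a {\em ball splitting} if every face of every $N_r$ is non-empty and connected, and each of $B_1,\dots,B_{m+1}$ is a ball once its corners are rounded. Related decompositions are the ball coverings of [KT76], the trisections of [GK16] and the multisections of [RT20].

\begin{theorem}
If $M$ is simply connected and $n\geq6$, then $M$ has a ball splitting.
\end{theorem}

The idea of the construction is to make travel cheap in the direction of a gradient flow, and cheap in all directions inside one ball containing the sources and sinks. Any other travel is expensive. The diameter is then small, and a short loop has to consist of flow lines which leave the ball and return to it. The saddles cut the space of these flow lines into pieces. A ball splitting lets us arrange that in each piece the flow lines shrink steadily to points, so no short loop is critical. On $S^2$ there are four pieces, and the picture is a geometric analogue of Fiedorowicz's five element monoid with classifying space $S^2$ [F02].

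In \S2 we construct the metrics from a suitable flow; the result is Theorem 2.1. In \S3 we apply it to manifolds with a ball splitting. This already covers all spheres. In \S4 we prove Theorem 1.5 and deduce Theorems 1.1 and 1.2. Homogeneous spaces are treated in \S5.

\section{Metrics from flows}

We call a vector field $Y$ on $M$ {\em Morse--Smale} if its zeros are hyperbolic, there is a smooth function $h$ with $Yh<0$ away from the zeros, and all stable and unstable manifolds meet transversally.

Let $R=\{u\leq0\}$ be an embedded closed $n$-ball, where $0$ is a regular value of the smooth function $u$. We say that $R$ is a {\em hub} for $Y$ if it has three properties.
\begin{itemize}
\item[(H1)] All sources and sinks of $Y$ lie in the interior of $R$.
\item[(H2)] $Y(Yu)<0$ at each point of $\partial R$ where $Yu=0$.
\item[(H3)] The return time $\tau$ has no critical points.
\end{itemize}
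Here $\tau(z)$ is defined at those $z\in\partial R$ with $Yu(z)>0$ whose forward orbit comes back to $R$, and it is the time of the first return. By (H2) this return is transverse to $\partial R$. So $\tau$ is a smooth function on an open subset of $\partial R$.

\begin{theorem}
If $M$ has a Morse--Smale vector field with a hub, then the conclusions of Theorem 1.1 hold for $M$.
\end{theorem}

Choose coordinates near $R$ in which $R$ is the unit ball, with centre $o$. We may assume $u=|z|^2-1$ there. Fix a Riemannian metric $g$ on $M$ which is Euclidean in these coordinates, and use it to identify vectors with covectors. Put $W=\{u\geq0\}$, and let $\psi_t$ be the flow on $T^*M$ induced by $Y$.

The first lemma is a well known consequence of transversality; see [Ma77] and [Le80].

\begin{lemma}
There is a smooth function $Q$ on $T^*M$, quadratic on each fibre, whose derivative along $\psi_t$ is at least $|p|^2$.
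\end{lemma}

\begin{proof}
If the orbit $\psi_tp$ is bounded, then $p$ annihilates the tangent spaces of both the stable and the unstable manifold through its base point. So $p=0$. By compactness there is $T$ such that $\max_{|t|\leq T}|\psi_tp|\geq2|p|$ for all $p$. Iterating gives $\max_{|t|\leq jT}|\psi_tp|\geq2^j|p|$. Hence, for $S$ large, the mean of $|\psi_tp|^2$ over $[-S,S]$ is at least $2|p|^2$ for all $p$. Put
$$
Q(p)=\int_{-S}^S\sgn(t)\,\frac{S-|t|}{2S}\,|\psi_tp|^2\,dt .
$$
The derivative of $Q$ is this mean minus $|p|^2$.
\end{proof}

\begin{lemma}
There are $a>0$ and a vector field $X$ on $V=\{u\leq a\}$ such that $X$ is the radial field $\sum z_i\partial_i$ near $o$, $Xu>0$ away from $o$, and $[X,Y]=0$ on $\{|u|\leq a\}$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{u=Yu=0\}$. By (H2), near $\Sigma$ the set $\Pi=\{Yu=0\}$ is a hypersurface transverse to $Y$, and $u|_\Pi$ has no critical points. Transport $u|_\Pi$ and its gradient along the flow. On a neighbourhood of $\Sigma$ this gives a function $\bar u$ with $Y\bar u=0$, and a vector field $X_0$ with $[X_0,Y]=0$ and $X_0u>0$. Since $\bar u>u$ off $\Pi$, the zero set of $\bar u$ on $\partial R$ is $\Sigma$.

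Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ near $0$, and of small support. Then $\chi(\bar u)$ extends by zero to a neighbourhood of $\partial R$, and
$$
\chi(\bar u)X_0+(1-\chi(\bar u))\sgn(Yu)\,Y
$$
commutes with $Y$ and increases $u$ there. Patch this field to the radial field further inside $R$.
\end{proof}

We take $a$ so small that $Y$ has no zeros in $\{|u|\leq a\}$. By (H2) there are $c_0,t_0>0$ with the following property.
\begin{itemize}
\item[($*$)] If $z\in\partial R$ and $|Yu(z)|\leq c_0$, then the orbit of $z$ stays in $\{u<a\}$ for $|t|\leq t_0$, and it lies in $\{u<0\}$ at $t=\pm t_0$.
\end{itemize}
Put $E_\pm=\{z\in\partial R:\pm Yu(z)\geq c_0\}$. For a covector $p$ at a point of $\partial R$, let $p^T$ be its restriction to $T\partial R$. Choose finitely many vector fields on $\partial R$, each supported in $\{Yu>0\}$ or in $\{Yu<0\}$, which span $T\partial R$ along $E_+\cup E_-$. There is $c_1>0$ such that, for every $p$ over $E_+\cup E_-$, one of these fields $w$ satisfies
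\begin{equation}\label{span}
|\langle p,w\rangle|\geq c_1|p^T| .
\end{equation}

The metrics depend on three parameters $\eps$, $K$ and $\eta$, which will be chosen in this order. Let $\eps<a/4$ be small and positive. Transport each $w$ along the flow of $Y$ across the collar $\{-4\eps\leq u\leq0\}$, and multiply it by a function of $u$ which is $1$ for $u\geq-3\eps$ and $0$ for $u\leq-4\eps$. We get vector fields on $R$, still denoted by $w$. They commute with $Y$ where $u\geq-3\eps$, and $Yu$ has a constant non-zero sign on the support of each of them.

Let $b\colon\R\to[0,1]$ be smooth and non-increasing, equal to $1$ on $(-\infty,-3\eps]$ and to $0$ on $[-2\eps,\infty)$. For $K\geq1$ and $0<\eta\leq1$ define
$$
\beta=e^{-Ku}\bigl(\eta+b(u)\bigr),\qquad H(p)=\langle p,Y\rangle+\tfrac12\beta|p|^2-1 .
$$
This is a variant of the Hamiltonian which Ma\~n\'e associated with a vector field [Ma92]. The hypersurface $\{H=0\}$ is the unit cosphere bundle of the Randers metric
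$$
F_\eta(v)=\beta^{-1}\Bigl(|v|\sqrt{|Y|^2+2\beta}-\langle v,Y\rangle\Bigr).
$$
By an {\em orbit of $H$} we mean an orbit $(z(t),p(t))$ of the Hamiltonian flow on $\{H=0\}$. The geodesics of $F_\eta$ are the projections of these orbits, and closed geodesics correspond to periodic orbits. We have $\dot z=Y+\beta p$, and the length of the projection is
\begin{equation}\label{length}
\int\langle p,\dot z\rangle\,dt=\int\bigl(1+\tfrac12\beta|p|^2\bigr)\,dt .
\end{equation}
For a vector field $Z$ put $P_Z=\langle p,Z\rangle$. Hamilton's equations give
\begin{equation}\label{dotP}
\dot P_Z=\langle p,[Y,Z]\rangle+\tfrac12\beta\,(\mathcal L_Zg)(p,p)+\tfrac12|\beta'|\,(Zu)\,|p|^2 ,
\end{equation}
where $\beta'=d\beta/du\leq-K\beta$.

\begin{lemma}
Given $\kappa>0$, we can choose $\eps$ and $K$ so that for every $\eta$, along every orbit of $H$, we have $\dot P_X>0$ over $V$, and $|\dot P_w|\leq\kappa\dot P_X$ over $R$ for each $w$.
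\end{lemma}

\begin{proof}
For $Z=X$ or $Z=w$, the first term of \eqref{dotP} vanishes unless $u\leq-3\eps$. In that region $\beta\geq e^{3K\eps}$, and $H=0$ gives
$$
\beta|p|\geq\min\bigl(\sqrt\beta,\ \beta/(2\max|Y|)\bigr).
$$
So if $K$ is large in terms of $\eps$, the first term is at most $\frac12\beta|p|^2$ in absolute value.

On a fixed neighbourhood of $o$ we have $\mathcal L_Xg=2g$ and $w=0$, and the lemma follows there. On the rest of $V$ the function $Xu$ has a positive lower bound. So for large $K$ we get $\dot P_X\geq c|\beta'||p|^2$, with $c>0$ independent of $\eps$. Since $wu=0$ on $\partial R$, we have $|wu|\leq C\eps$ with $C$ independent of $\eps$. Therefore
$$
|\dot P_w|\leq\bigl(C\eps+C_\eps/K\bigr)|\beta'||p|^2 ,
$$
where $C_\eps$ is independent of $K$ and $\eta$. Take $\eps$ small and then $K$ large.
\end{proof}

In the next two lemmas $\eps$ and $K$ are fixed and $\eta$ tends to $0$.

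\begin{lemma}
As $\eta\to0$, $\eta\diam(F_\eta)\to0$.
\end{lemma}

\begin{proof}
Let $d_\eta$ be the distance function of $\eta F_\eta$. We have $\eta F_\eta(v)\leq C|v|$ with $C$ independent of $\eta$, so the $d_\eta$ are equicontinuous. It is enough to show that $d=\limsup_{\eta\to0}d_\eta$ is zero. This function is continuous and satisfies the triangle inequality.

On the ball $R'=\{u\leq-3\eps\}$ the metrics $F_\eta$ are bounded, so $d$ vanishes on $R'\times R'$. Since $F_\eta(Y)\leq1$, we have $d(z,z')=0$ if $z'$ is in the closure of the forward orbit of $z$, or if $z$ is in the closure of the backward orbit of $z'$. From a zero which is not a sink, some orbit leads to a zero where $h$ is smaller. So every point is at $d$-distance zero to some sink. In the same way every point is at $d$-distance zero from some source. The sources and sinks lie in $R'$, so $d=0$.
\end{proof}

An {\em excursion} of an orbit of $H$ is a segment whose projection begins and ends on $\partial R$, otherwise lies in $\{u>0\}$, and is not contained in $V$.

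\begin{lemma}
There is a constant $C_1$, independent of $\eps$ and $K$, with the following property. Take a sequence $\eta\to0$, and for each term an orbit of $H$ which is periodic, or begins and ends over $o$. Suppose the lengths of the projections are $o(1/\eta)$. Then $\eta|p|\to0$ uniformly over $W$, and the following hold for all small $\eta$ in the sequence.
\begin{enumerate}
\item The projection of the orbit meets $R$.
\item Every excursion begins over $E_+$ and ends over $E_-$.
\item The endpoints $p_0,p_1$ of an excursion satisfy $|p_0|+|p_1|\leq C_1(|p_0^T|+|p_1^T|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\eta p$. Over $\{u>-2\eps\}$ the curve $(z,q)$ is an orbit, of energy $\eta$, of the fixed Hamiltonian $\langle q,Y\rangle+\frac12e^{-Ku}|q|^2$. In particular $q$ is bounded there. Suppose points of our orbits over $W$ converge to a point with $q\neq0$. At the limit $\langle q,\dot z\rangle=\frac12e^{-Ku}|q|^2$, so $\dot z\neq0$. Hence the orbits contain embedded arcs of a fixed duration on which $|q|$ has a positive lower bound. By \eqref{length} their lengths are at least a constant times $1/\eta$, contrary to hypothesis. So $\eta|p|\to0$ over $W$.

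It follows that over $W$, for small $\eta$,
\begin{equation}\label{outside}
\dot z=Y+o(1),\qquad \dot Q\geq|p|^2-O(\eta|p|^3)\geq\tfrac12|p|^2,\qquad |p|\geq(1+\max|Y|)^{-1}.
\end{equation}
The last inequality comes from $H=0$. Since $Q$ increases, no periodic orbit lies over $W$, and this proves (1). The first formula and ($*$) prove (2).

At an endpoint of an excursion we have $\langle p,Y+\frac12\beta p\rangle=1$, and the vector $Y+\frac12\beta p=Y+o(1)$ is uniformly transverse to $\partial R$. So $|p|\leq C(1+|p^T|)$ there, with $C$ independent of $\eps$ and $K$. For (3) it remains to find a positive lower bound for $\mu=|p_0^T|+|p_1^T|$ which is independent of $\eps$ and $K$.

Consider a sequence of excursions with $\mu\leq1$ and $\eta\to0$. Then $Q$ is bounded at their endpoints. By \eqref{outside} their durations are at most a constant $T$, independent of $\eps$ and $K$. Since $\eta|p|\to0$, the derivative of $\log|p|$ is bounded, so $p$ is bounded along the excursions. A subsequence therefore converges to an orbit segment of $\psi_t$ over $W$, with $\langle p,Y\rangle=1$, running from a point $z\in E_+$ to a point of $E_-$. It ends at the first return $\theta(z)$ of $z$ to $R$, because that return is transverse. The flow $\psi_t$ preserves the pairing with tangent vectors, so the endpoints of the limit satisfy
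$$
\theta^*p_1^T-p_0^T=d\tau(z).
$$
The set of $z\in E_+$ with $\tau(z)\leq T$ is compact. On it $d\theta$ is bounded and, by (H3), $|d\tau|$ has a positive lower bound. This gives the lower bound for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Choose $\eps$ and $K$ by Lemma 2.4, with
$$
\kappa<\frac{c_1}{2C_1\max|X|}.
$$
We show that no sequence of orbits as in Lemma 2.6 exists. It then follows that, for some $c>0$ and all small $\eta$, every closed geodesic of $F_\eta$ and every geodesic loop at $o$ has length at least $c/\eta$. Lemma 2.5 and a rescaling then prove the theorem.

Take an orbit far out in such a sequence. Removing its excursions leaves finitely many segments, all lying over $V$. On each of them $P_X$ is strictly increasing. But $P_X$ has the same value at the two ends of the orbit, since the orbit is periodic or else $X(o)=0$. So there is at least one excursion. Let $A$ be the sum of $|p^T|$ over all endpoints of excursions. By Lemma 2.6, $A>0$, and the total decrease of $P_X$ from the beginnings to the ends of the excursions is at most $C_1A\max|X|$.

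Let $J$ be a segment which follows an excursion, and let $p_1$ be its initial point. Choose $w$ satisfying \eqref{span} for $p_1$. Then $Yu<0$ on the support of $w$. By \eqref{outside} the orbit cannot leave $R$ through this support. The segment ends over $E_+$ or over $o$, outside the support. So $P_w$ reaches the value $0$ within $J$, before the orbit leaves $R$. By Lemma 2.4, $P_X$ increases by at least $c_1|p_1^T|/\kappa$ on $J$. The same argument, backwards in time, applies to the end of a segment which precedes an excursion.

Hence the total increase of $P_X$ on the segments is at least $c_1A/(2\kappa)$. This exceeds the total decrease, which is a contradiction.
\end{proof}

\section{Applications of Theorem 2.1}

\subsection{Manifolds with a ball splitting}

\begin{proposition}
If $M$ has a ball splitting, then it has a Morse--Smale vector field with a hub. So the conclusions of Theorem 1.1 hold for $M$.
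\end{proposition}

Fix a ball splitting. Its {\em walls} are the sets $\Gamma_j=N_{j-1}\cap\{x_j=0\}$. For $i\leq m+1$ and $I\subseteq[i-1]$, let $S_{i,I}$ be the set of points of $B_i$ which lie on $\Gamma_j$ exactly for $j\in I$. These {\em strata} partition $M$. The stratum $S_{i,I}$ is a submanifold of codimension $|I|$, and its frontier is a union of strata of lower dimension.

Each stratum is connected. Indeed, for $i=m+1$ its closure is a face of $N_m$, and for $i\leq m$ its closure is one of the two sides of a connected hypersurface in a connected face of $N_{i-1}$. Each closure contains the stratum $\Gamma=\Gamma_1\cap\dots\cap\Gamma_m$. So $\Gamma$ is the only compact stratum.

\begin{lemma}
There is a Morse--Smale vector field $Y$ on $M$ such that:
\begin{enumerate}
\item $Yx_j=-x_j$ near $\Gamma_j$, for each $j$;
\item $Y$ has just one sink $v$, it lies in $\Gamma$, and $Y=-\sum z_k\partial_k$ in coordinates centred at $v$ which include $x_1,\dots,x_m$;
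\item the interior of each $B_i$ is the unstable manifold of a source, and there are no other sources.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $Y$ and $h$ near the strata in order of increasing dimension. On $\Gamma$ take the negative gradient of a Morse function with just one local minimum, chosen so that the field is $-\sum z_k\partial_k$ near that point.

Let $S=S_{i,I}$ be any other stratum, and suppose $Y$ and $h$ are defined near its frontier and satisfy (1). Then $Y$ is tangent to $S$ there. Let $e=\sum1/|x_j|$, summed over the $j\leq\min(i,m)$ which are not in $I$. By (1), $Ye>0$ near the frontier. So a large sublevel set $S_0$ of $e$ is a compact connected manifold, and $Y$ points outwards along its non-empty boundary. It is the closure of $S$ with rounded corners. Extend $Y$ and $h$ over $S_0$ with hyperbolic zeros and no sinks. This is possible because $S_0$ can be built from its boundary without $0$-handles [Mi65, \S8]. If $I$ is empty, then $S_0$ is a ball, and we use a single source.

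To extend from a stratum $S_{i,I}$ to a neighbourhood, take a tubular neighbourhood with normal coordinates $x_j$, $j\in I$. Add $-\sum x_j\partial_{x_j}$ to $Y$ and $\sum x_j^2$ to $h$, and patch these to the earlier choices by a partition of unity. This preserves (1), and it preserves the inequality $Yh<0$ near the stratum. We may assume that $h$ takes different values at different zeros.

Next we arrange transversality. If $z\in S=S_{i,I}$, then its forward orbit stays on the walls $\Gamma_j$, $j\in I$. By (1), a non-zero combination of the $dx_j$, $j\in I$, grows like $e^t$ under $\psi_t$. A covector which annihilates the tangent space of a stable manifold decays. So every stable manifold is transverse to every stratum. On the other hand, the local unstable manifold of a zero $s$ lies in the stratum of $s$. Treat the zeros in order of increasing $h$. In a level just below $s$, a small isotopy within the stratum makes the unstable sphere of $s$ transverse to all stable manifolds. As in [Mi65, \S5], this isotopy is produced by a small change of $Y$ just above that level. The change can be made tangent to the level sets of the $x_j$, $j\in I$, so (1) is preserved. It does not affect the zeros already treated.

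Finally, (1) shows that the interior of $B_i$ is invariant, and that no backward orbit in it converges to a point of a wall. This gives (3).
\end{proof}

Let $D_0$ be a small round ball about $v$ in the coordinates of (2). Let $D_i$ be a small ball about the source in $B_i$, with boundary transverse to $Y$. Let $U_i$ be the intersection of $\partial D_0$ with the interior of $B_i$. For $y\in U_i$, let $\tau_i(y)$ be the time which the orbit of $y$ takes to travel from $\partial D_i$ to $y$. Since $\partial B_i$ is invariant, $\tau_i$ is a proper function on $U_i$.

\begin{lemma}
There is a smooth function $\sigma_i$ on $U_i$ which agrees with $\tau_i$ outside a compact set, and whose only critical point is a non-degenerate minimum.
\end{lemma}

\begin{proof}
On the interior of $B_i$ put $\lambda=-\sum_{j\leq\min(i,m)}\log|x_j|$, and alter $\lambda$ near $D_i$ so that it is constant on $D_i$. The set $U_i$ is the intersection of a round sphere with an open orthant in these $x_j$. So $\lambda|_{U_i}$ is proper, and Lagrange multipliers show that its only critical point is a non-degenerate minimum. By Lemma 3.2(1), $Y\lambda$ extends smoothly to $B_i$, and it is at least $1$ at each zero of $Y$ on $\partial B_i$.

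We claim there is $T$ such that no convex combination of $d\tau_i$ and $d(\lambda|_{U_i})$ vanishes on $\{\tau_i\geq T\}$. Let $t$ be the time elapsed since crossing $\partial D_i$. For $s\in[0,1]$ put $G=st+(1-s)\lambda$ and $f=YG=s+(1-s)Y\lambda$. Suppose $y$ is a critical point of $G|_{U_i}$, and follow $p=dG$ along the orbit from $\partial D_i$ to $y$. At both ends $p$ is conormal to the boundary sphere and $\langle p,Y\rangle=f$. So $Q(p)$ is bounded at both ends, where $Q$ is given by Lemma 2.2. Since $\mathcal L_Yp=df$, we have $\dot Q\geq|p|^2-C|p|$. This is bounded below. It is at least $1$ near the zeros on $\partial B_i$, because $|p|\geq f/|Y|$ there. The time which an orbit spends outside a fixed neighbourhood of the zeros is bounded, by means of $h$. All these bounds are independent of $s$ and $y$. So $\tau_i(y)$ is bounded, which proves the claim.

Now choose smooth non-decreasing functions $\varphi_1,\varphi_2$ on $\R$ as follows. We ask that $\varphi_1'=0$ on $(-\infty,T]$ and $\varphi_1'=1$ on $[T+1,\infty)$. We ask that $\varphi_2'>0$ on $\lambda(\{\tau_i\leq T+1\})$, and that $\varphi_2$ is eventually constant. Then $\varphi_1(\tau_i)+\varphi_2(\lambda)$, plus a suitable constant, is the required function.
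\end{proof}

\begin{proof}[Proof of Proposition 3.1]
The functions $\sigma_i-\tau_i$ extend by zero to a single smooth function on $\partial D_0$. Add a constant to make it positive. Slow down $Y$ in a collar outside $D_0$ so that each orbit is delayed by this amount. The field is still Morse--Smale, and now the only critical point of $\tau_i$ is a non-degenerate minimum.

Near this minimum choose coordinates $y\in\R^{n-1}$ in which $\tau_i=c+|y|^2$. Let $t$ be the time along the orbit of $y$, measured from the middle of its passage from $D_i$ to $D_0$. In the coordinates $(y,t)$ we have $Y=\partial_t$, and the region between $D_i$ and $D_0$ is $4t^2\leq(c+|y|^2)^2$. Choose a smooth function $\rho$ on $[0,\infty)$ with
$$
\rho(0)<0,\qquad\rho'>0,\qquad\rho(s)\leq(c+s)^2,
$$
where equality holds outside a small neighbourhood of $0$. Join $D_i$ to $D_0$ by the tube $\rho(|y|^2)\leq4t^2\leq(c+|y|^2)^2$.

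Let $R$ be the union of $D_0,\dots,D_{m+1}$ and these $m+1$ tubes. It is a smooth ball and it satisfies (H1). Near a tube it is defined by $u=\rho(|y|^2)-4t^2$, so $Y(Yu)=-8$. Elsewhere $Y$ is transverse to $\partial R$. This gives (H2). The return time is $\sqrt{\rho(|y|^2)}$ near a tube, defined where $\rho>0$, and it is one of the $\tau_i$ elsewhere. It has no critical points, which gives (H3).
\end{proof}

\subsection{Spheres}
The two hemispheres form a ball splitting of $S^n$ for every $n\geq2$. So the conclusions of Theorem 1.1 hold for all these spheres. On $S^2$ the flow has a source at each pole, and a saddle and a sink on the equator. The hub is a neighbourhood of the meridian through the sink. The separatrices of the saddle cut the rest of the sphere into four families of flow lines, and each family shrinks to a point on the boundary of the hub.

\subsection{Disjoint handles}

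\begin{proposition}
Suppose $M$ is obtained from a $0$-handle by attaching pairwise disjoint handles, of indices between $2$ and $n-2$, and then one $n$-handle. Then the conclusions of Theorem 1.1 hold for $M$. In particular they hold for every closed $4$-manifold which has a handle decomposition without $1$- and $3$-handles.
\end{proposition}

\begin{proof}
Let $B_1$ be the $0$-handle. If there are no middle handles, take $B_2$ to be the $n$-handle. Otherwise join the middle handles in the pattern of a tree, by half-tubes along arcs in $\partial B_1$, to form a ball $B_2$. What remains of the $n$-handle is a ball $B_3$. The set $B_1\cap B_2\cap B_3$ is a connected sum of manifolds $S^{k-1}\times S^{n-k-1}$ with $2\leq k\leq n-2$, so it is connected. The two faces into which it divides $\partial B_3$ are then connected too. Now apply Proposition 3.1.
\end{proof}

\section{The proofs of Theorems 1.1, 1.2 and 1.5}

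We construct a ball splitting by removing the handles of $M$, one index at a time. The work lies in making the cocores meet each face in a connected set.

\subsection{Admissible faces}
We say a map is {\em $1$-connected} if it is bijective on components and surjective on the fundamental group of each component. A pair is $1$-connected if its inclusion map is. For a proper subset $I$ of $[r]$, let $I^+$ be $I$ together with the least element of $[r]\setminus I$.

We call $N=N_r$ {\em admissible} if its faces are non-empty and connected, $\Phi_{\{1\}}$ is simply connected, and $(\Phi_I,\Phi_{I^+})$ is $1$-connected for every non-empty proper subset $I$ of $[r]$.

A {\em disc system} in $N$ is a non-empty disjoint union $D$ of properly embedded discs of the same codimension, transverse to all faces. Its {\em exterior} is the complement of an open tubular neighbourhood, with corners rounded. We write $D_I=D\cap\Phi_I$.

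\begin{lemma}
Let $N=N_r$ be admissible, and suppose it contains a disc system of codimension $d$, where $2\leq d\leq n-r-2$. Then it contains a disc system $D$ of codimension $d$, with diffeomorphic exterior, such that:
\begin{enumerate}
\item $(D_I,D_{I^+})$ is $1$-connected for every non-empty proper subset $I$ of $[r]$;
\item each disc meets each face in a non-empty connected set;
\item if $d\geq3$, the fundamental group of some component of $D_{[r]}$ maps onto $\pi_1(\Phi_{[r]})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a non-empty proper subset of $[r]$, with $I^+=I\cup\{j\}$. Note that $\dim\Phi_I\geq5$ and $\dim D_I\geq3$.

{\em Dents.} Let $\Delta\subset\Phi_I$ be an embedded arc with one end on $\Phi_{I^+}$, or an embedded half-disc with its diameter on $\Phi_{I^+}$. Assume that the rest of $\Delta$ lies in the interior of $\Phi_I$, and that $\Delta$ meets no face smaller than $\Phi_{I^+}$. Assume also that $\alpha=\Delta\cap D$ is the free end of the arc, or the curved side of the half-disc, or a finite set of interior points at which the half-disc is transverse to $D_I$.

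Remove from $N$ a regular neighbourhood of $\Delta$ compatible with $D$ and the faces, and count the newly exposed boundary as part of the $j$-th face. We call this a {\em dent} for $I$. Since $\Delta$ collapses into $\Phi_{I^+}$, a dent moves the $j$-th face by an isotopy which preserves the others. So the new manifold is diffeomorphic to $N$, face by face, and we identify it with $N$. The discs and their exterior are only pushed in along their boundaries. Hence we get a new disc system in $N$ with diffeomorphic exterior. The sets $D_J$ change as follows.
\begin{itemize}
\item[(a)] If $J\not\subseteq I^+$, then $D_J$ is unchanged.
\item[(b)] If $J\subseteq I$, then $D_J$ loses a neighbourhood of $\alpha$. For $J\neq I$ the set $\alpha$ lies in the boundary, and the inclusion of the new $D_J$ in the old one is a homotopy equivalence. For $J=I$ it is $1$-connected, because $\alpha$ has codimension at least $2$.
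\item[(c)] If $J=J_0\cup\{j\}$ with $J_0\subseteq I$, then the new $D_J$ is the frontier of a regular neighbourhood of $D_J\cup\alpha$ in $D_{J_0}$. Its projection to $D_J\cup\alpha$ is a homotopy equivalence for $J_0\neq I$. For $J_0=I$ it has connected fibres and is $1$-connected.
\end{itemize}

{\em One pair.} We make $(D_I,D_{I^+})$ $1$-connected by dents for $I$. We first arrange that $(\Phi_I\setminus D,\Phi_{I^+}\setminus D)$ is $1$-connected. Both spaces are connected, and if $d\geq3$ there is nothing to do. If $d=2$, represent generators of $\pi_1(\Phi_I\setminus D)$ by disjoint arcs whose ends lie near one point of $\Phi_{I^+}\setminus D$. By admissibility and general position, these arcs are the curved sides of disjoint half-discs transverse to $D_I$. Dent along them. This does not change $\pi_1(\Phi_I\setminus D)$, and the new face contains parallel copies of the arcs, as required. By general position, the dents which follow preserve this property.

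Now take a handle decomposition of $D_I$ relative to $D_{I^+}$. Join the centre of each $0$-handle to $\Phi_{I^+}$ by an arc otherwise missing $D$, and dent along it. Next let $\alpha$ be the core of a $1$-handle. Push it slightly off $D$. By the last paragraph, the resulting arc is homotopic into $\Phi_{I^+}$, with fixed ends, in the complement of $D$. Since $\dim\Phi_I\geq5$, general position gives an embedded half-disc which meets $D$ exactly in its curved side $\alpha$. Dent along it, and do the same for each $1$-handle. The new $D_I$ is built from the new $D_{I^+}$ by handles of index at least $2$, so the pair is $1$-connected.

{\em All pairs.} We proceed in stages $j=1,\dots,r$. At stage $j$ we treat the non-empty sets $I$ with $I^+=I\cup\{j\}$, in order of decreasing size. By (a), a dent for $I$ does not affect the pairs already treated at this stage. Consider a pair $(D_J,D_{J^+})$ from an earlier stage $l$. Then $l\in I\setminus J$. So either both members are unchanged, or both fall under (b), or both fall under (c). In the last two cases the comparison map is a homotopy equivalence for $D_J$ and is $1$-connected for $D_{J^+}$. So the pair stays $1$-connected. This proves (1).

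For (2), consider one disc. After stage $1$, each component of $D_{\{i\}}$ or of $D_{\{i,i'\}}$ meets $D_{\{1\}}$ in a non-empty connected set. The $D_{\{i\}}$ cover the boundary sphere of the disc, which is connected. So the disc meets $\Phi_{\{1\}}$ in a non-empty connected set, and later stages preserve this. Every non-empty $I$ begins a chain $I\subset I^+\subset\dots\subset[r]$. So (1) gives (2), first for $[r]$ and then for all $I$.

For (3) suppose $d\geq3$, and fix one disc $D'$. We arrange that after stage $j$ the group $\pi_1(D'_{[j]})$ maps onto $\pi_1(\Phi_{[j]})$. For $j=1$ the target is trivial. For $j\geq2$ the last set treated at stage $j$ is $[j-1]$. By induction and (1), $\pi_1(D'_{[j]})$ then maps onto $\pi_1(\Phi_{[j-1]})$. So $\pi_1(\Phi_{[j]})$ is generated by the image of $\pi_1(D'_{[j]})$ and finitely many elements which die in $\Phi_{[j-1]}$. For each such element, dent along a half-disc whose diameter represents it, and whose curved side is a small trivial arc in $D'_{[j-1]}$. This adds to $D'_{[j]}$ a tube which represents the element. Since the arc is trivial, the pair $(D_{[j-1]},D_{[j]})$ stays $1$-connected. The other pairs stay $1$-connected as before.
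\end{proof}

\subsection{The proof of Theorem 1.5.}
Since $M$ is simply connected and $n\geq6$, it has a handle decomposition with one $0$-handle, one $n$-handle, and no handles of index $1$ or $n-1$ [Mi65, \S8]. Let $B_1$ be the $0$-handle.

The union $U$ of the $2$- and $3$-handles consists of balls glued along disjoint $(n-1)$-discs. So each component of $U$ is a $1$-handlebody. The set $U\cap\partial B_1$ is a regular neighbourhood of a $2$-complex $A$, made from the attaching spheres. It meets each of the balls, and each gluing disc, in a non-empty connected set. So $A\to U$ is $1$-connected. If $U$ is empty, take instead a point $A$ and a half-ball $U$ around it.

Add arcs in $\partial B_1$ to $A$ to make it connected. Then add $2$-discs in $\partial B_1$, along loops which represent the free basis of the fundamental group given by the $1$-handles. The sphere $\partial B_1$ has dimension at least $5$. So the complement of $A$ is simply connected, and the discs can be embedded disjointly in it. Thicken the arcs and discs in $N_1$ and add them to $U$. The new $2$-handles cancel the $1$-handles, because homotopic links in a manifold of dimension at least $4$ are isotopic. The result is a ball $B_2$.

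Now $B_1\cap B_2$ is a regular neighbourhood of a connected $2$-complex. The faces $\Phi_{\{1\}}$ and $\Phi_{\{2\}}$ of $N_2$ are its complements in the spheres $\partial B_1$ and $\partial B_2$, so they are simply connected. The face $\Phi_{\{1,2\}}$ is its boundary, which is connected. The manifold $N_2$ is the union of the remaining handles, pushed in along its boundary. Turning these handles upside down gives the case $r=2$ of the following statement.
\begin{itemize}
\item[($A_r$)] $N_r$ is admissible, and it has a handle decomposition with one $0$-handle and all other indices between $2$ and $n-r-2$.
\end{itemize}

Assume ($A_r$). If there are no other handles, then $N_r$ is a ball and we have finished. Otherwise let $d$ be the largest index. Apply Lemma 4.1 to the cocores of the $d$-handles, and let $D$ be the resulting disc system. Join its discs in the pattern of a tree by a union $T$ of arcs in $\Phi_{[r]}$. Let $B_{r+1}$ be a regular neighbourhood of $D\cup T$ in $N_r$, compatible with the faces. It is a ball. Its complement $N_{r+1}$ is diffeomorphic to the exterior of $D$, so it is built from the handles of index less than $d$.

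For each $I\subseteq[r]$ there are two faces of $N_{r+1}$. The one indexed by $I$ is the complement of a neighbourhood of $D_I\cup T$ in $\Phi_I$. The one indexed by $I\cup\{r+1\}$ is the frontier of that neighbourhood. Both are non-empty and connected, since $d\geq2$ and $D_I\cup T$ is connected. If $d=2$, then $N_{r+1}$ is a ball and we have finished.

If $d\geq3$, the fundamental groups of these two faces are those of $\Phi_I$ and $D_I\cup T$. The pairs in the definition of admissibility therefore correspond to
$$
(\Phi_I,\Phi_{I^+}),\quad (D_I\cup T,D_{I^+}\cup T),\quad (\Phi_{[r]},D_{[r]}\cup T),\quad (D\cup T,D_{\{1\}}\cup T),
$$
where $I$ is a non-empty proper subset of $[r]$. The first is $1$-connected by ($A_r$), the second and third by Lemma 4.1, and the last because $D\cup T$ is contractible. So ($A_{r+1}$) holds. The largest index drops at each step, so the process ends with a ball splitting. \qed

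\subsection{The proof of Theorem 1.1.}
If $n\geq6$, combine Theorem 1.5 and Proposition 3.1. If $n\leq3$, then $M$ is a sphere, by Perelman's theorem when $n=3$ [MT07], and \S3.2 applies. \qed

\subsection{The proof of Theorem 1.2.}
By Theorem 1.1 there is no such constant if $M$ is simply connected. For the converse the usual Riemannian argument works. Fix a point $o$ and a number $\delta>\diam(F)$, and suppose every loop at $o$ of length less than $2\delta$ is contractible. Any two paths from $o$ to $z$ of length less than $\delta$ are then homotopic, as we see by following each with a shortest path from $z$ to $o$. This defines a continuous section of the universal covering, so $M$ is simply connected. Hence if $\pi_1(M)\neq1$, a shortest non-contractible loop has length at most $2\diam(F)$. It is a closed geodesic. \qed

\section{Application to homogeneous spaces}

Compact simply connected homogeneous spaces are the main examples of elliptic spaces in [JM14]. For them no restriction on the dimension is needed.

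\begin{theorem}
The conclusions of Theorem 1.1 hold for every simply connected homogeneous space of a compact Lie group, of dimension at least $2$.
\end{theorem}

\begin{proof}
Only dimensions $4$ and $5$ remain. By the classification in [DV14], such a space is diffeomorphic to $S^4$, $\CP^2$, $S^2\times S^2$, $S^5$, an $S^3$-bundle over $S^2$, or $SU(3)/SO(3)$. All but the last satisfy the hypothesis of Proposition 3.4. For the sphere bundles, the cores of the middle handles come from a fibre and a section.

The symmetric space $SU(3)/SO(3)$ is the space of symmetric matrices in $SU(3)$. The group $SO(3)$ acts on it by conjugation, with connected orbits, and the orbit space is a flat equilateral triangle. The vertices are the three scalar matrices $v_1,v_2,v_3$, which are fixed points. The distance $d_i$ from $v_i$ is pulled back from the triangle, and the cut locus of $v_i$ lies over the opposite side.

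Let $B_1$ be a small metric ball about $v_1$. Divide $N_1$ into $B_2=\{d_2\leq d_3\}$ and $B_3=\{d_3\leq d_2\}$. The wall between them lies over the median from $v_1$, and it is a smooth hypersurface transverse to $\partial B_1$. For $i=2,3$ the set $B_i$ misses the cut locus of $v_i$, and the gradient of $d_i$ points out of it along both walls. So $B_i$ is a ball. Every face is the preimage of a non-empty connected subset of the triangle. This is therefore a ball splitting, and Proposition 3.1 applies.
\end{proof}

\bigskip
\centerline{\textsc{References}}

\medskip\noindent
[CDZ26] Z.~Chen, S.~Deng, H.~Zhang, Infinitely many closed geodesic images on simply connected compact rank-one symmetric spaces, preprint: {\tt arXiv:2610.21054}, 2026.

\smallskip\noindent
[Cr88] C.B.~Croke, Area and the length of the shortest closed geodesic, J.~Diff.~Geom. {\bf 27}(1988), 1--21.

\smallskip\noindent
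[DV14] J.~DeVito, The classification of compact simply connected biquotients in dimensions 4 and 5, Diff.~Geom.~Appl. {\bf 34}(2014), 128--138.

\smallskip\noindent
[F02] Z.~Fiedorowicz, A counterexample to a group completion conjecture of J.C.~Moore, Algebr.~Geom.~Topol. {\bf 2}(2002), 33--35.

\smallskip\noindent
[FK93] S.~Frankel, M.~Katz, The Morse landscape of a Riemannian disk, Ann.~Inst.~Fourier {\bf 43}(1993), 503--507.

\smallskip\noindent
[GK16] D.~Gay, R.~Kirby, Trisecting 4-manifolds, Geom.~Topol. {\bf 20}(2016), 3097--3132.

\smallskip\noindent
[GM69] D.~Gromoll, W.~Meyer, Periodic geodesics on compact Riemannian manifolds, J.~Diff.~Geom. {\bf 3}(1969), 493--510.

\smallskip\noindent
[Gr83] M.~Gromov, Filling Riemannian manifolds, J.~Diff.~Geom. {\bf 18}(1983), 1--147.

\smallskip\noindent
[JM14] J.D.S.~Jones, J.~McCleary, String homology, and closed geodesics on manifolds which are elliptic spaces, arXiv preprint, 2014.

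\smallskip\noindent
[Le80] J.~Lewowicz, Lyapunov functions and topological stability, J.~Diff.~Equations {\bf 38}(1980), 192--209.

\smallskip\noindent
[Li13] Y.~Liokumovich, Spheres of small diameter with long sweep-outs, Proc.~Amer.~Math.~Soc. {\bf 141}(2013), 309--312.

\smallskip\noindent
[Ma77] R.~Ma\~n\'e, Characterizations of AS diffeomorphisms, Lecture Notes in Math. {\bf 597}, Springer, 1977, 389--394.

\smallskip\noindent
[Ma92] R.~Ma\~n\'e, On the minimizing measures of Lagrangian dynamical systems, Nonlinearity {\bf 5}(1992), 623--638.

\smallskip\noindent
[Mt80] H.-H.~Matthias, Zwei Verallgemeinerungen eines Satzes von Gromoll und Meyer, Bonner Math.~Schriften {\bf 126}, 1980.

\smallskip\noindent
[Me77] F.~Mercuri, The critical points theory for the closed geodesics problem, Math.~Z. {\bf 156}(1977), 231--245.

\smallskip\noindent
[Mi65] J.~Milnor, Lectures on the h-cobordism theorem, Princeton University Press, 1965.

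\smallskip\noindent
[MT07] J.~Morgan, G.~Tian, Ricci flow and the Poincar\'e conjecture, Clay Math.~Monographs {\bf 3}, Amer.~Math.~Soc., 2007.

\smallskip\noindent
[NR02] A.~Nabutovsky, R.~Rotman, The length of the shortest closed geodesic on a 2-dimensional sphere, Int.~Math.~Res.~Not. (2002), 1211--1222.

\smallskip\noindent
[NR04] A.~Nabutovsky, R.~Rotman, Volume, diameter and the minimal mass of a stationary 1-cycle, Geom.~Funct.~Anal. {\bf 14}(2004), 748--790.

\smallskip\noindent
[O26] OpenAI, Infinitely many closed geodesic images on every Riemannian sphere, preprint: {\tt github.com/openai/math}, 2026.

\smallskip\noindent
[R08] R.~Rotman, The length of a shortest geodesic loop at a point, J.~Diff.~Geom. {\bf 78}(2008), 497--519.

\smallskip\noindent
[RT20] J.H.~Rubinstein, S.~Tillmann, Multisections of piecewise linear manifolds, Indiana Univ.~Math.~J. {\bf 69}(2020), 2209--2239.

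\smallskip\noindent
[Sa04] S.~Sabourau, Filling radius and short closed geodesics of the 2-sphere, Bull.~Soc.~Math.~France {\bf 132}(2004), 105--136.

\end{document}
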